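\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{R}^N\times(0,\infty)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Hamilton-Jacobi equations]{Optimal decay estimates and vanishing viscosity for arbitrary radial Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best bounds for the gradient and the time derivative of bounded solutions to $\partial_t v_\eps+H(|\nabla v_\eps|)=\eps\Delta v_\eps$ in $\QQ$ are determined, up to constants, for every continuous function $H$ and every $\eps\ge0$. A gradient bound uniform in $\eps$ holds at all positive times if and only if $H$ is not at bounded distance from a linear function. For $H\ge0$ this condition alone implies the comparison principle for bounded solutions of the first order equation, and the convergence of $(v_\eps)$ for bounded continuous data. Nonnegative unbounded data are also treated. Radial symmetry cannot be dropped: the gradient bound is destroyed by a uniformly small perturbation of $|\xi|^p$.
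\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the optimal decay of the space and time derivatives of solutions to the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
\partial_t v+H(|\nabla v|)=0,\qquad (x,t)\in\QQ,
\end{equation}
and to its viscous version
\begin{equation}\label{HJV}
\partial_t v_\eps-\eps\Delta v_\eps+H(|\nabla v_\eps|)=0,\qquad (x,t)\in\QQ,
\end{equation}
with a continuous initial function $\varphi$. We allow $\eps=0$ in \eqref{HJV}. The estimates are then used to pass to the limit $\eps\to0$.

Our starting point is the work of Benachour, Ben-Artzi and Lauren\c{c}ot \cite{BBL}. They assume that $H\ge0$ satisfies a \emph{$p$-condition}, which is a regularized form of
\begin{equation}\label{pcond}
\operatorname{sign}(p-1)\,\big(rH'(r)-H(r)\big)\ge a r^p,\qquad a>0,\quad 0<p\ne1,
\end{equation}
and they prove that $|\nabla v_\eps|\le\lambda_p(\|\varphi\|_\infty/(at))^{1/p}$ for $\varphi\ge0$. Here $\lambda_p=1$ if $p>1$ and $\lambda_p=(2/p)^{1/p}$ if $p<1$. Their two theorems on the limit $\eps\to0$ require in addition a polynomial upper bound on $H$, and take a comparison principle for \eqref{HJ} as a hypothesis.

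A sign condition on $rH'-H$, or on its nonradial analogue, also underlies the regularizing effects of Lions \cite{Li}, Barles and Chasseigne \cite{BC}, and Camilli, Goffi and Mendico \cite{CGM}; these results do not require radial symmetry. Bank, Ben-Artzi and Schonbek \cite{BBS} apply the $p$-condition to viscous conservation laws, and note that the optimal decay for a general flux is unclear. In the opposite direction, Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT1,BSTT2} show, for $N=1$ and $\eps=0$, that singularities can survive for a positive time when the nonlinearity is bounded.

For our estimates we assume only that
\begin{equation}\label{Hass}
H:[0,\infty)\to\R\ \text{ is continuous and }\ H(0)=0 .
\end{equation}
The role of \eqref{pcond} is taken by the following quantity.

\begin{defn}
The \textbf{modulus of nonlinearity} of $H$ is
$$
\omega(R)=\min_{c\in\R}\ \osc_{0\le r\le R}\big(H(r)-cr\big),\qquad R\ge0 .
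$$
It is nondecreasing, and we write $\omega(\infty)$ for its limit.
\end{defn}

Thus $\omega(R)$ is twice the uniform distance on $[0,R]$ from $H$ to the affine functions. For $R\ge1$ a minimizing $c$ satisfies $|H(1)-c|\le\omega(R)$. By compactness, $\omega(\infty)=\infty$ is therefore equivalent to
\begin{equation}\label{NL}
r\longmapsto H(r)-cr\ \text{ is unbounded for every } c\in\R .
\end{equation}
Our basic estimate reads, for all $\eps\ge0$ and $N\ge1$,
\begin{equation}\label{basic}
\omega\big(\|\nabla v_\eps(\cdot,t)\|_\infty\big)\le\frac{\osc\varphi}{t}.
\end{equation}
It comes with a matching lower bound, so that \eqref{NL} is necessary as well as sufficient for the regularizing effect. The $p$-condition implies \eqref{NL}. So do $r^2+\sqrt r$, $r+\log(1+r)$ and the noncoercive $r^2\sin^2r$, none of which satisfies a $p$-condition (see Appendix~\ref{apA}).

The proof has two steps. The first reduces the problem to a one-dimensional front. The idea that the solution issued from a step is the steepest one is not new, see Clutterbuck \cite{Cl} and Andrews and Clutterbuck \cite{AC}; we implement it by the Bernstein method. The second step yields \eqref{basic}. It follows backwards in time, as in Sturm's theorem, the crossings of the front with all affine solutions through a given point.

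We use the comparison principle in the following two forms.

\begin{defn}
Equation \eqref{HJ} satisfies the \textbf{bounded comparison principle} if $u(\cdot,0)\le w(\cdot,0)$ implies $u\le w$ for every bounded subsolution $u$ and every bounded supersolution $w$. It satisfies the \textbf{full comparison principle} if this holds for every subsolution $u$ and every supersolution $w$ that is bounded below.
\end{defn}

These contain, respectively, the hypotheses of \cite[Theorem~3.1]{BBL} and of \cite[Theorem~3.3]{BBL}. Neither involves uniform continuity of the data. Earlier sufficient conditions, which cover convex Hamiltonians, are due to Ishii \cite{Is}.

\section{Notation}

Solutions are viscosity solutions that are continuous on $\R^N\times[0,\infty)$. Subsolutions and supersolutions are real valued, and respectively upper and lower semicontinuous on that set. Such a function is called bounded if it is bounded on each strip $\R^N\times[0,T]$. We write $BUC$ for the bounded uniformly continuous functions on $\R^N$, and $\Lip(f)\in[0,\infty]$ for the Lipschitz constant of $f$.

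For $\varphi\in BUC$, $S^\eps_t\varphi$ denotes the bounded solution to \eqref{HJV} at time $t$. The best constants in the decay estimates are
\begin{align*}
G_\eps(t,M)&=\sup_\varphi\ \Lip(S^\eps_t\varphi),\\
D_\eps(t,M)&=\sup_\varphi\ \sup_{s'>s\ge t}\frac{\|S^\eps_{s'}\varphi-S^\eps_s\varphi\|_\infty}{s'-s},
\end{align*}
where $\varphi\in BUC$ and $0\le\varphi\le M$. Finally, we set
\begin{gather*}
\rho_\eps(t,M)=\sup\big\{R\ge0:\ t\,\omega(R)\le M,\ \ R\sqrt{4\pi\eps t}\le M\big\},\\
\Lambda(R)=\max_{[0,R]}|H|,\qquad \Lambda(\infty)=\sup|H|,\qquad
\gamma_{K,M}(x)=\min\{M,(Kx_1)_+\}.
\end{gather*}

\section{Results}

We begin with the gradient.

\begin{thm}\label{grad}
Assume \eqref{Hass}, and let $\eps\ge0$, $t>0$ and $M>0$. Then
\begin{equation}\label{exact}
G_\eps(t,M)=\sup_{K>0}\ \Lip(S^\eps_t\gamma_{K,M}).
\end{equation}
In particular $G_\eps$ does not depend on $N$. Moreover,
\begin{equation}\label{twosided}
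\tfrac13\,\rho_\eps(t,M/2)\le G_\eps(t,M)\le\rho_\eps(t,M).
\end{equation}
The quantities $G_0(t,M)$ and $\sup_{\eps>0}G_\eps(t,M)$ are finite if $t\,\omega(\infty)>M$ and infinite if $t\,\omega(\infty)<M$. Hence they are finite for all $t$ and $M$ if and only if \eqref{NL} holds.
\end{thm}

The gradient bound determines the bound on the time derivative.

\begin{thm}\label{time}
Assume \eqref{Hass}. Then $D_0(t,M)=\Lambda(G_0(t,M))$ and, for $\eps>0$,
\begin{equation}\label{dt}
\Lambda\big(G_\eps(t,M)\big)\le D_\eps(t,M)\le\Lambda\big(G_\eps(t/2,M)\big)+\frac{\sqrt N\,M}{t}.
\end{equation}
\end{thm}

We next consider data that are merely bounded and continuous. The following theorem removes from \cite[Theorem~3.1]{BBL} the growth condition, the local Lipschitz continuity of $H$ and the comparison hypothesis. It replaces the $p$-condition by \eqref{NL}, without which the gradient bound in (ii) fails for small $t$.

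\begin{thm}\label{bounded}
Let $H\ge0$ satisfy \eqref{Hass} and \eqref{NL}. Let $\varphi$ be bounded and continuous, with $\osc\varphi\le M$.
\begin{itemize}
\item[(i)] Equation \eqref{HJ} satisfies the bounded comparison principle.
\item[(ii)] For each $\eps\ge0$ there is a bounded solution to \eqref{HJV} with initial function $\varphi$ whose Lipschitz constants in space and in time on $\R^N\times[t,\infty)$ are at most $G_\eps(t,M)$ and $D_\eps(t,M)$. For $\eps=0$ it is the only bounded solution $v$. It satisfies \eqref{HJ} a.e., and
$$
|\nabla v|\le\rho_0(t,M),\qquad 0\ge\partial_tv\ge-\Lambda\big(\rho_0(t,M)\big)\qquad\text{a.e.}
$$
\item[(iii)] Every family $(v_\eps)$ of bounded solutions with initial function $\varphi$ converges to $v$ as $\eps\to0$, uniformly on compact subsets of $\R^N\times[0,\infty)$.
\end{itemize}
\end{thm}

For unbounded data we use a condition of Keller-Osserman type:
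\begin{equation}\label{KO}
\int_0^\infty\frac{dr}{1+H_*(r)}<\infty,\qquad\text{where } H_*(r)=\inf_{s\ge r}H(s).
\end{equation}

\begin{thm}\label{general}
Let $H\ge0$ satisfy \eqref{Hass} and \eqref{KO}, and let $0\le\varphi\in C(\R^N)$.
\begin{itemize}
\item[(i)] For each $\eps\in[0,1]$ there is a nonnegative solution to \eqref{HJV} with initial function $\varphi$ such that $|\nabla v_\eps(x,t)|\le\Gamma(v_\eps(x,t),t)$ a.e. The continuous function $\Gamma$ depends only on $H$ and $N$. For $\eps=0$ this solution $v$ belongs to $W^{1,\infty}_{loc}(\QQ)$.
\item[(ii)] If $H(r)/r$ is nondecreasing for large $r$, then \eqref{HJ} satisfies the full comparison principle.
\item[(iii)] If the full comparison principle holds, then every family $(v_\eps)$ of nonnegative solutions with initial function $\varphi$ converges to $v$ as $\eps\to0$, uniformly on compact subsets of $\R^N\times[0,\infty)$.
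\end{itemize}
\end{thm}

The $p$-condition with $p>1$ implies \eqref{KO} and the hypothesis of (ii). The growth and comparison hypotheses are thus not needed for the convergence in \cite[Theorem~3.3]{BBL}. The theorem also covers $r\log^2(1+r)$ and $e^r-1$. For $H(r)=r^p$, estimates for unbounded solutions are given in \cite{BV}.

It is natural to ask whether these estimates extend to Hamiltonians $F(\nabla v)$ that are not radial. By Theorem~\ref{grad}, every \emph{radial} Hamiltonian at bounded distance from $|\xi|^p$, $p\ne1$, is regularizing. Without symmetry this is false.

\begin{thm}\label{counter}
Let $N\ge2$, $p>0$ and $\delta>0$. There is a continuous $F:\R^N\to[0,\infty)$ with $F(0)=0$ and $\sup_\xi\big|F(\xi)-|\xi|^p\big|\le\delta$ that has the following property. For each integer $n\ge1$, the equation $\partial_tv+F(\nabla v)=0$ has a smooth Lipschitz solution $v=U_n(x-tb_n)$, $b_n\in\R^N$, with $0\le U_n\le1$ and $|\nabla U_n(0)|=n$.
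\end{thm}

For this $F$ there is no gradient bound in terms of $\osc\varphi$ at any time, either for $\eps=0$ or, by (S2) below, uniformly in $\eps>0$.

\begin{rem}
Three points are left open. We do not prove uniqueness for $\eps>0$ when $\varphi\notin BUC$; the convergence statements hold for any choice of solutions. We do not know whether the monotonicity in Theorem~\ref{general}(ii) is needed. Finally, $F$ is only continuous, and we do not know whether a smooth superlinear example exists.
\end{rem}

\section{The viscous Hamilton-Jacobi equation}

We use the following standard facts on $\partial_tv-\eps\Delta v+F(\nabla v)=0$, where $F$ is continuous and $\eps\ge0$. See \cite{CL,CIL,GGIS} for (S1) and (S2), and \cite{LSU} for (S3).
\begin{itemize}
\item[(S1)] If $u$ is a bounded subsolution, $w$ is a bounded supersolution, and $u(\cdot,0)\le g\le w(\cdot,0)$ for some $g\in BUC$, then $u\le w$.
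\item[(S2)] Each $g\in BUC$ has a unique bounded solution $S^\eps_tg$. It is uniformly continuous on each strip, and $S^\eps_tg\to S^0_tg$ uniformly on each strip as $\eps\to0$.
\item[(S3)] Let $\eps>0$, let $F$ and $g$ be smooth, and let all derivatives of $g$ of positive order be bounded. Then there is a smooth solution whose derivatives of positive order are bounded on each strip.
\end{itemize}
By (S1), $S^\eps_t$ preserves order and does not increase Lipschitz constants. If $F(0)=0$, then $\inf g\le S^\eps_tg\le\sup g$. Also, changing $g$ and $F$ by at most $\delta$ changes $S^\eps_tg$ by at most $\delta(1+t)$.

A partition of unity gives smooth functions $\Phi_n$ with $\Phi_n(0)=0$ such that $H_n(r)=\Phi_n(r^2)$ satisfies $\sup_{[0,\infty)}|H_n-H|\le1/n$. Hence, for bounded Lipschitz data and any $\eps\ge0$, the solution is a uniform limit on strips of solutions in the following \emph{smooth setting}:
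$$
\eps>0,\qquad H(r)=\Phi(r^2),\quad \Phi\text{ smooth},\quad\Phi(0)=0,\qquad\text{data as in (S3)}.
$$

The first proposition compares slopes at equal heights.

\begin{prop}\label{slopes}
In the smooth setting, let $v$ be a solution with bounded initial function $g$. Let $\phi(y,t)$ be a solution in one space dimension whose initial function $\phi_0$ satisfies $\phi_0'>0$ and $[\inf g,\sup g]\subset\phi_0(\R)$. Assume that $|\nabla g(x)|\le\phi_0'(y)$ whenever $g(x)=\phi_0(y)$. Then $\phi_y>0$, and
$$
v(x,t)=\phi\big(W(x,t),t\big)\qquad\text{with}\quad|\nabla W|\le1 .
$$
\end{prop}

\begin{proof}
Fix $T>0$. The function $\phi_y$ solves a linear parabolic equation with bounded coefficients, so it is positive. The function $\phi$ solves $\phi_t+b\phi_y=\eps\phi_{yy}$ with the bounded drift $b=H(\phi_y)/\phi_y$. It therefore has the same limits as $\phi_0$ when $y\to\pm\infty$, uniformly for $t\le T$. Since $\inf g\le v\le\sup g$, the relation $v=\phi(W,t)$ defines a smooth function $W$, which is bounded together with its derivatives on $\R^N\times[0,T]$.

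Set $q=|\nabla W|^2$. The equations for $v$ and $\phi$ give $W_t-\eps\Delta W=E(W,t,q)$, where
$$
E(y,t,q)=\frac{\eps\phi_{yy}\,(q-1)+\Phi(\phi_y^2)-\Phi(q\phi_y^2)}{\phi_y}.
$$
Differentiating, we get
$$
q_t-\eps\Delta q-2E_q\,\nabla W\cdot\nabla q=-2\eps|D^2W|^2+2qE_y(W,t,q).
$$
Since $E(y,t,1)\equiv0$, the last term equals $\beta\,(q-1)$ for a bounded function $\beta$. As $q\le1$ at $t=0$, the maximum principle yields $q\le1$.
\end{proof}

The next proposition is the source of \eqref{basic}.

\begin{prop}\label{front}
In the smooth setting, let $\phi$ be a solution in one space dimension. Assume that $\phi_0'>0$, that $\osc\phi_0=M<\infty$, and that $\phi_0$ is convex to the left of some point and concave to its right. Let $t_0>0$, $y_0\in\R$ and $R=\phi_y(y_0,t_0)$. Then
$$
t_0\,\omega(R)\le M\qquad\text{and}\qquad R\sqrt{4\pi\eps t_0}\le M .
$$
\end{prop}

\begin{proof}
We may assume that the inflection point is $0$. Fix $r\in(0,R)$, and consider the affine solution
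$$
\ell(y,t)=\phi(y_0,t_0)+r(y-y_0)-(t-t_0)H(r).
$$
Let $w=\phi-\ell$. Since $w\to\mp\infty$ as $y\to\pm\infty$, uniformly for $t\le t_0$, the set
$$
\mathcal K=\{(y_1,y_2,t):\ y_1\le y_2,\ \ 0\le t\le t_0,\ \ w(y_1,t)\le0\le w(y_2,t)\}
$$
is compact. We have $w(y_0,t_0)=0<w_y(y_0,t_0)$. Hence
$$
P=-e^{-t}\,w(y_1,t)\,w(y_2,t)
$$
has a positive maximum on $\mathcal K$. At a maximum point, $y_1<y_2$ and $w(y_1,t)<0<w(y_2,t)$. Moreover $y_1$ is a local minimum and $y_2$ is a local maximum of $w(\cdot,t)$.

Suppose that $t>0$ there. At both points $\phi_y=r$, so that $w_t=\eps w_{yy}$. Thus $w_t(y_1,t)\ge0\ge w_t(y_2,t)$, which gives $P_t\le-P<0$. This is impossible at a maximum with $0<t\le t_0$.

Therefore $t=0$. The largest zero $\bar y$ of $w(\cdot,0)$ in $(y_1,y_2)$ satisfies
$$
\phi_0'(\bar y)\ge r,\qquad \ell(0,0)=\phi_0(\bar y)-r\bar y .
$$
If $\bar y\ge0$, concavity gives
$$
\phi_0(0)\le\phi_0(\bar y)-\bar y\,\phi_0'(\bar y)\le\ell(0,0)\le\phi_0(\bar y).
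$$
If $\bar y\le0$, convexity gives the reversed inequalities. In both cases $\ell(0,0)$ lies in the range of $\phi_0$, that is,
$$
\inf\phi_0\le\phi(y_0,t_0)+t_0\Big(H(r)-\frac{y_0}{t_0}\,r\Big)\le\sup\phi_0 .
$$
This holds for every $r\in(0,R)$. Taking $c=y_0/t_0$ in the definition of $\omega$, we obtain $t_0\,\omega(R)\le M$.

The second inequality is due to Carlen and Loss \cite[Theorem~1]{CaL}. If $u_t+f(u)_y=\eps u_{yy}$, with $f(u)/u$ of class $C^1$ and $u(\cdot,0)\in L^1\cap L^\infty$, then $\|u(\cdot,t)\|_\infty\le(4\pi\eps t)^{-1/2}\|u(\cdot,0)\|_1$. We apply this to $u=\phi_y$ and $f(u)=\Phi(u^2)$.
\end{proof}

For the time derivative we use a variant of the argument of \cite{Gi} and \cite{BBL}.

\begin{lem}\label{dtlem}
Assume \eqref{Hass}. Let $\eps\ge0$, and let $g$ be bounded with $\Lip(g)\le R$. Then, for $0<s<s'$,
$$
-\max_{[0,R]}H-R\sqrt{\frac{2N\eps}{s}}\ \le\ \frac{S^\eps_{s'}g-S^\eps_sg}{s'-s}\ \le\ -\min_{[0,R]}H+R\sqrt{\frac{2N\eps}{s}} .
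$$
\end{lem}

\begin{proof}
It suffices to bound $v_t$ in the smooth setting, where $|\nabla v|\le R$. The operator $\mathcal L=\partial_t-\eps\Delta+2\Phi'(|\nabla v|^2)\nabla v\cdot\nabla$ satisfies
$$
\mathcal Lv_t=0,\qquad \mathcal L|\nabla v|^2=-2\eps|D^2v|^2\le-\frac{2\eps}{N}(\Delta v)^2 .
$$
Let $w$ be either $v_t+\min_{[0,R]}H$ or $-v_t-\max_{[0,R]}H$. In both cases $\mathcal Lw=0$ and $w\le\eps|\Delta v|$. For $A>0$ put
$$
Z=w+A\big(|\nabla v|^2-R^2\big)-\frac{N\eps}{2At}.
$$
Where $Z>0$ we have $w>N\eps/(2At)$, and hence
$$
\mathcal LZ\le-\frac{2Aw^2}{N\eps}+\frac{N\eps}{2At^2}\le0 .
$$
The function $Z$ is bounded above on strips and negative for small $t$, so $Z\le0$. Thus $w\le AR^2+N\eps/(2At)$. Minimizing over $A$ gives $w\le R\sqrt{2N\eps/t}$.
\end{proof}

\section{Proof of Theorems \ref{grad} and \ref{time}}

\begin{proof}[Proof of Theorem \ref{grad}]
Lipschitz constants are lower semicontinuous under uniform convergence. In the definition of $G_\eps$ we may therefore restrict ourselves to Lipschitz functions $\varphi$. Let $0\le\varphi\le M$ and $\Lip(\varphi)\le K$.

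For $\delta>0$, let $\phi_0$ be the convolution of
$$
y\longmapsto\max\big\{-\delta,\ \min\{M+\delta,\ (K+\delta)y\}\big\}
$$
with a Gaussian of variance at most $\delta$. The range of $\phi_0$ is $(-\delta,M+\delta)$, and $\phi_0'$ is positive, symmetric about a point and unimodal. If the variance is small enough, then $\phi_0'\ge K$ on the set $\{0\le\phi_0\le M\}$. In the smooth setting, Proposition~\ref{slopes} thus applies to $\phi_0$ and to a mollification $g$ of $\varphi$. It gives
$$
v(x,t)-v(x',t)\le\sup_{y\in\R}\big[\phi(y+|x-x'|,t)-\phi(y,t)\big].
$$
We now take $H_n$ in place of $H$ and let $n\to\infty$, $\delta\to0$ and $g\to\varphi$. When $\eps=0$ we also let the viscosity tend to zero. The inequality is preserved, because $v$ and $\phi$ converge uniformly to $S^\eps_t\varphi$ and $S^\eps_t\gamma_{K,M}$. Hence $\Lip(S^\eps_t\varphi)\le\Lip(S^\eps_t\gamma_{K,M})$, which proves \eqref{exact}.

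Let $0\le R<\Lip(S^\eps_t\gamma_{K,M})$. The approximations $\phi(\cdot,t)$ eventually have slope greater than $R$ at some point. We apply Proposition~\ref{front} to them, with $M+2\delta$ in place of $M$. The modulus of nonlinearity of $H_n$ is nondecreasing and differs from $\omega$ by at most $2/n$. In the limit we obtain $t\,\omega(R)\le M$ and $R\sqrt{4\pi\eps t}\le M$. This is the upper bound in \eqref{twosided}.

For the lower bound, fix $R>0$ and choose $c,\alpha,\beta$ such that
$$
\alpha\le H(r)-cr\le\beta\ \text{ on }[0,R],\qquad\beta-\alpha=\omega(R).
$$
Let $z$ solve $z_t+cz_y=\eps z_{yy}$ with initial function $\gamma_{R,M}$. Since $0\le z_y\le R$, the function $z-\beta t$ is a subsolution and $z-\alpha t$ is a supersolution to \eqref{HJV}. Hence
$$
z-\beta t\le S^\eps_t\gamma_{R,M}\le z-\alpha t .
$$
The heat kernel formula gives
$$
z(ct,t)\le R\sqrt{\eps t/\pi},\qquad z(ct+M/R,t)\ge M-R\sqrt{\eps t/\pi}.
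$$
Taking the difference quotient between these two points, we find
\begin{equation}\label{lower}
G_\eps(t,M)\ge R\left(1-\frac{t\,\omega(R)+2R\sqrt{\eps t/\pi}}{M}\right)\qquad\text{for all }R>0 .
\end{equation}
If $R<\rho_\eps(t,M/2)$, the bracket is at least $\frac12-\frac1{2\pi}>\frac13$. This completes the proof of \eqref{twosided}.

If $t\,\omega(\infty)>M$, then $G_\eps(t,M)\le\rho_0(t,M)<\infty$ for all $\eps\ge0$. If $t\,\omega(\infty)<M$, then \eqref{lower} shows that $G_0(t,M)=\infty$ and that $G_\eps(t,M)\to\infty$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
For the upper bounds we may again assume that $\varphi$ is Lipschitz. If $\eps=0$, we apply Lemma~\ref{dtlem} to $g=S^0_t\varphi$. If $\eps>0$, we apply it to $g=S^\eps_{t/2}\varphi$, with $s\ge t/2$ and $R=G_\eps(t/2,M)$. By \eqref{twosided} we have $R\le M/\sqrt{2\pi\eps t}$, so that
$$
R\sqrt{2N\eps/s}\le\sqrt{2N/\pi}\;M/t\le\sqrt N\,M/t .
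$$

For the lower bound, let $\eps\ge0$ and $0<r<G_\eps(t,M)$. We show that $|H(r)|\le D:=D_\eps(t,M)$. By \eqref{exact} there is $K$ such that $\phi(\cdot,s)=S^\eps_s\gamma_{K,M}$ satisfies $\Lip(\phi(\cdot,t))>r$. The function $\phi$ is continuous, bounded and nondecreasing in $y$. Hence there are $t'>t$ and $y_0<y_1<y_2<y_3$ such that $w(y)=\phi(y,t')-ry$ satisfies
$$
w(y_0)>w(y_1),\qquad w(y_1)<w(y_2),\qquad w(y_2)>w(y_3).
$$
For large $A$, the function $\phi(y,s)-ry-A(s-t')^2$ therefore has a local maximum at a point $(\bar y,\bar s)$ with $y_1<\bar y<y_3$ and $\bar s>t$. The subsolution inequality gives $H(r)\le-2A(\bar s-t')$. Also $|2A(\bar s-t')|\le D$, since $\phi(\bar y,\cdot)$ is $D$-Lipschitz near $\bar s$. Thus $H(r)\le D$. A local minimum of $\phi(y,s)-ry+A(s-t')^2$ with $y_0<y<y_2$ gives $H(r)\ge-D$ in the same way.
\end{proof}

\section{Proof of Theorem \ref{bounded}}

Consider the bounded Lipschitz functions
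$$
\varphi_k^+(x)=\sup_y\{\varphi(y)-k|x-y|\},\qquad\varphi_k^-(x)=\inf_y\{\varphi(y)+k|x-y|\}.
$$
They take values in $[\inf\varphi,\sup\varphi]$, and $\varphi_k^+\downarrow\varphi$, $\varphi_k^-\uparrow\varphi$ pointwise.

Fix $\eps\ge0$. By \eqref{NL} and Theorems \ref{grad} and \ref{time}, $G_\eps(t,M)$ and $D_\eps(t,M)$ are finite for all $t>0$. The nonincreasing sequence $S^\eps_t\varphi_k^+$ thus converges locally uniformly in $\QQ$. Its limit $\bar v_\eps$ solves \eqref{HJV} there and has the Lipschitz bounds stated in (ii). The inequalities $S^\eps_t\varphi_k^-\le\bar v_\eps(\cdot,t)\le S^\eps_t\varphi_k^+$ show that $\bar v_\eps$ is continuous up to $t=0$, with initial function $\varphi$.

We now prove (i) by a shift in time, a familiar device for discontinuous solutions (see \cite{Ba}). Let $u$ be a bounded subsolution and $w$ a bounded supersolution with $u(\cdot,0)\le w(\cdot,0)$. By Hahn's insertion theorem there is a continuous function $\varphi$ with $u(\cdot,0)\le\varphi\le w(\cdot,0)$. Let $\bar v=\bar v_0$ be the solution just constructed for this $\varphi$. By (S1), $u(\cdot,t)\le S^0_t\varphi_k^+$ for all $k$, and so $u\le\bar v$.

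Since $H\ge0$, each $\varphi_k^+$ is a stationary supersolution to \eqref{HJ}. Hence $S^0_\tau\varphi_k^+\le\varphi_k^+$, and in the limit
$$
\bar v(\cdot,\tau)\le\varphi\le w(\cdot,0),\qquad\tau>0 .
$$
The function $\bar v(\cdot,\tau)$ is \emph{globally} Lipschitz by Theorem~\ref{grad}. We may therefore use it as $g$ in (S1), which gives $\bar v(x,t+\tau)\le w(x,t)$. Letting $\tau\to0$, we conclude that $u\le\bar v\le w$.

This proves (i), and with it the uniqueness in (ii). The solution $v=\bar v$ is locally Lipschitz in $\QQ$, so it is differentiable and satisfies \eqref{HJ} a.e. The pointwise bounds in (ii) follow from \eqref{twosided} and the equation.

Finally, let $(v_\eps)$ be as in (iii). By (S1), $S^\eps_t\varphi_k^-\le v_\eps(\cdot,t)\le S^\eps_t\varphi_k^+$. The upper and lower half-relaxed limits $u$ and $w$ of $(v_\eps)$ are thus a bounded subsolution and a bounded supersolution to \eqref{HJ} (see \cite[Section~6]{CIL}). By (S2), $u(\cdot,0)\le\varphi_k^+$ and $w(\cdot,0)\ge\varphi_k^-$ for all $k$. Part (i) gives $u\le v\le w$, which means that $v_\eps\to v$ locally uniformly. \qed

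\section{Proof of Theorem \ref{general}}

The function $H_*$ is continuous and nondecreasing, so \eqref{KO} implies $H(r)/r\to\infty$. In particular \eqref{NL} holds, and
$$
L(s)=\sup_{r\ge0}\big\{sr-\tfrac12H(r)\big\},\qquad s\ge0,
$$
is finite, continuous and nondecreasing, with $L(0)=0$. For $k>0$ set
$$
h(r)=\frac1{2N}\min\{H_*(r),r^2\},\qquad d_k=\int_0^\infty\frac{dr}{k+h(r)} .
$$
By \eqref{KO}, $d_k$ is finite and $d_k\to0$ as $k\to\infty$. We need a local upper bound.

\begin{lem}\label{local}
Let $\eps\in[0,1]$, and let $u$ be a subsolution to \eqref{HJV}. Then, for $x,y\in\R^N$, $t>0$ and $k>0$,
$$
u(x,t)\le\max_{|z-y|\le d_k}u(z,0)+t\Big(Nk+L\Big(\frac{|x-y|}{t}\Big)\Big).
$$
\end{lem}

The proof is postponed to the end of the section.

\medskip
\emph{Proof of} (i). Fix $k$ with $d_k\le1$, and define
$$
\Gamma(z,t)=1+t\Big(1+Nk+L\Big(\frac{z+3}{t}+H(1)+1\Big)\Big).
$$
We first work in the smooth setting, with the Hamiltonian $H_n$ and $0<\eps\le1$. Let $v$ be a solution with bounded initial function $g\ge0$, and let $K\ge\max\{1,\Lip(g)\}$. Let $\phi$ be the one-dimensional solution with initial function
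$$
\phi_0(y)=\log_2(1+4^{Ky})-1 .
$$
This function is convex and has range $(-1,\infty)$. It satisfies $\phi_0(0)=0$, $\phi_0(y)\ge y-1$, and $\phi_0'\ge K$ on $[0,\infty)$. Thus Proposition~\ref{slopes} applies. By the maximum principle, $\phi(\cdot,t)$ is convex and $\phi\ge\max\{-1,\ y-1-tH_n(1)\}$.

Suppose that $\phi(y,t)=z\ge0$. Then $y\le Y:=z+1+t(H(1)+1)$, and convexity gives
$$
\phi_y(y,t)\le\phi(Y+1,t)-\phi(Y,t)\le\phi(Y+1,t)+1 .
$$
The function $\phi(x_1,t)-t$ is a subsolution to \eqref{HJV} for the Hamiltonian $H$. Its initial values are nonpositive on the unit ball centered at $(-1,0,\dots,0)$. Lemma~\ref{local} now yields $\phi_y(y,t)\le\Gamma(z,t)$. Hence $|\nabla v|\le\Gamma(v,t)$, or equivalently
\begin{equation}\label{height}
x\longmapsto\int_0^{v(x,t)}\frac{dz}{\Gamma(z,t)}\quad\text{is $1$-Lipschitz.}
\end{equation}
Property \eqref{height} is stable under pointwise limits. It therefore holds for $S^\eps_tg$ whenever $\eps\in[0,1]$ and $g\ge0$ is bounded and Lipschitz.

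Let $\varphi_j=\min\{j,\varphi_j^-\}$, with $\varphi_j^-$ defined as in the previous section, so that $\varphi_j\uparrow\varphi$. The nondecreasing sequence $S^\eps_t\varphi_j$ is locally bounded by Lemma~\ref{local}. In $\QQ$ it is locally equi-Lipschitz in $x$ by \eqref{height}, and locally equicontinuous in $t$ by Appendix~\ref{apB}. Its limit $v_\eps$ solves \eqref{HJV} in $\QQ$ and satisfies \eqref{height}. Moreover, Lemma~\ref{local} with $y=x$ gives
\begin{equation}\label{sandwich}
S^\eps_t\varphi_j(x)\le v_\eps(x,t)\le\max_{|z-x|\le d_k}\varphi(z)+Nkt\qquad\text{for all } j,k .
\end{equation}
So $v_\eps$ is continuous up to $t=0$, with initial function $\varphi$. For $\eps=0$, the local gradient bound and the equation give a local bound on $\partial_tv$.

\medskip
\emph{Proof of} (ii). Let $H(r)/r$ be nondecreasing on $[r_0,\infty)$, and let $\delta>0$. We claim that there is $C\ge0$ such that
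\begin{equation}\label{star}
H(\lambda r)\le\lambda H(r)+C(1-\lambda)+\delta,\qquad r\ge0,\quad0\le\lambda\le1 .
\end{equation}
This is clear when $\lambda r\ge r_0$. By uniform continuity, there is $\eta\in(0,1/2)$ such that $H(\lambda r)\le\lambda H(r)+\delta$ for $r\le2r_0$ and $\lambda\ge1-\eta$. In the remaining case $\lambda r<r_0$ and $\lambda<1-\eta$, and \eqref{star} holds with $C=\Lambda(r_0)/\eta$.

Let $u$ be a subsolution and $w$ a supersolution bounded below, with $u(\cdot,0)\le w(\cdot,0)$. Replacing $u$ by $\max\{u,\inf w\}$, we may assume that $u$ is bounded below. Choose a smooth function $\Psi$ with $0<\Psi'\le1$, $\Psi<n+1$, and $\Psi(s)=s$ for $s\le n$. Put
$$
\tilde u=\Psi(u+Ct)-(C+\delta)t .
$$
Suppose that a test function $\psi$ touches $\tilde u$ from above. Then $\Psi^{-1}(\psi+(C+\delta)t)-Ct$ touches $u$ from above. With $\lambda=\Psi'(u+Ct)$ and $r=|\nabla\psi|/\lambda$ at the contact point, this gives
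$$
\psi_t+\lambda H(r)+C(1-\lambda)+\delta\le0 .
$$
By \eqref{star}, $\tilde u$ is a bounded subsolution. The function $\min\{w,n+1\}$ is a bounded supersolution that lies above $\tilde u$ at $t=0$. Theorem~\ref{bounded}(i) gives $\tilde u\le w$. We conclude by letting $n\to\infty$ and then $\delta\to0$.

\medskip
\emph{Proof of} (iii). Every nonnegative solution $v_\eps$ with $\eps\le1$ satisfies \eqref{sandwich}. The upper bound is Lemma~\ref{local}, and the lower bound follows from (S1) applied to the supersolution $\min\{v_\eps,j\}$. The half-relaxed limits $u$ and $w$ of $(v_\eps)$ are thus finite and nonnegative, with $u(\cdot,0)\le\varphi\le w(\cdot,0)$. The full comparison principle gives $u\le v\le w$. \qed

\begin{proof}[Proof of Lemma \ref{local}]
Define $U\in C^2([0,d_k))$ by $U(0)=0$ and $\int_0^{U'(\sigma)}dr/(k+h(r))=\sigma$. Then $U'(0)=0$ and $U''=k+h(U')$. Since $\int_0^\infty r\,dr/(k+h(r))=\infty$, we have $U(\sigma)\to\infty$ as $\sigma\to d_k$. Since $U''$ is nondecreasing, $z\mapsto U(|z|)$ is a $C^2$ function with
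$$
0\le\Delta\big(U(|z|)\big)\le NU''\le Nk+\tfrac12H(U').
$$
Let $b=(x-y)/t$, let $m$ be the maximum in the statement, and set
$$
V(z,s)=m+s\big(Nk+L(|b|)\big)+U(|z-y-sb|).
$$
In the tube $\{|z-y-sb|<d_k\}$ we have
$$
V_s-\eps\Delta V+H(|\nabla V|)\ge L(|b|)-|b|U'+\tfrac12H(U')\ge0 .
$$
Let $T>t$ and $\eta>0$. The function $u-V-\eta/(T-s)$ attains its maximum over the part of the tube where $0\le s<T$, because $V$ is infinite on the lateral boundary. By the subsolution inequality the maximum is attained at $s=0$, where it is negative. Letting $\eta\to0$, we get $u(x,t)\le V(x,t)$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

It suffices to treat $N=2$. Indeed, if $F$ is an example in the plane, then $F(\xi_1,\xi_2)+|\xi|^p-|(\xi_1,\xi_2)|^p$ is an example in $\R^N$. The idea is to make $F$ linear near a sequence of long arcs. We use polar coordinates $(r,\theta)$ for $\xi$.

For $n\ge1$, choose $\theta_n<\theta_n'$ in $J_n=(2^{-n},2^{1-n})$. Let $\chi_n$ be continuous and compactly supported in $J_n$, with $0\le\chi_n\le1$ and $\chi_n=1$ on $[\theta_n,\theta_n']$. Let $\delta_n=\delta/n$, and choose $a_n\in(0,1)$ with $a_n^p<\delta_n$. Define the linear function
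$$
\ell_n(\xi)=b_n\cdot\xi=c_n\,r\sin(\theta-\theta_n),
$$
where $c_n$ is so large that $r^{p-1}<c_n\sin(\theta_n'-\theta_n)$ for $r\in[a_n,n]$. Then
$$
\mathcal A_n=\{\xi:\ a_n\le r\le n,\ \ \theta_n<\theta<\theta_n',\ \ \ell_n(\xi)=r^p\}
$$
is a compact arc that joins a point $\xi^0$ of norm $a_n$ to a point of norm $n$. With $T_n(s)=\max\{-\delta_n,\min\{s,\delta_n\}\}$, we set
$$
F(\xi)=r^p+\sum_{n\ge1}\chi_n(\theta)\,T_n\big(\ell_n(\xi)_+-r^p\big).
$$
The $n$-th term of the series is continuous, vanishes at the origin, is at least $-r^p$, and is at most $\delta_n$ in absolute value. At each point at most one term is nonzero. Hence $F$ is continuous and nonnegative, $F(0)=0$, and $|F-r^p|\le\delta$.

Fix $n$. We have $F=\ell_n$ on an open neighborhood $Z$ of $\mathcal A_n$. We also have $F=\ell_n$ on the segment $[0,\xi^0]$, because $\ell_n$ and $r^p$ both take values in $[0,\delta_n)$ there. So if $U$ is smooth and $\nabla U$ takes values in $[0,\xi^0]\cup Z$, then $v=U(x-tb_n)$ satisfies
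$$
\partial_tv+F(\nabla v)=-b_n\cdot\nabla U+\ell_n(\nabla U)=0 .
$$

We construct $U$ by nested perturbations, as in convex integration. Let $g$ be smooth, with $\frac14\le g\le\frac34$, $0\le g'\le1$, and $g'=1$ near $0$. The gradient of $U^0(x)=g(\xi^0\cdot x)$ lies in $[0,\xi^0]$, and equals $\xi^0$ on a ball $\{|x|<s_0\}$ with $s_0\le1$. Let $\zeta$ be smooth and compactly supported in the unit ball, with $0\le\zeta\le1$ and $\zeta=1$ for $|x|\le\frac12$. Let $A$ be the Lipschitz constant of $x\mapsto\zeta(x)x$. Choose $\eta\le\frac18$ so that the closed $A\eta$-neighborhood of $\mathcal A_n$ lies in $Z$. Then choose $\xi^1,\dots,\xi^m\in\mathcal A_n$ with $|\xi^{j+1}-\xi^j|\le\eta$ for $0\le j<m$ and $|\xi^m|=n$. With $s_j=2^{-j}s_0$, define
$$
U^{j+1}(x)=U^j(x)+\zeta(x/s_j)\,(\xi^{j+1}-\xi^j)\cdot x .
$$
By induction, $\nabla U^j=\xi^j$ for $|x|<s_j$. On this ball $|\nabla U^{j+1}-\xi^j|\le A\eta$, and outside it $U^{j+1}=U^j$. Thus $\nabla U^m$ is bounded and takes values in $[0,\xi^0]\cup Z$, and $|\nabla U^m(0)|=n$. Finally $|U^m-U^0|\le\eta\sum_js_j\le\frac14$, so $U_n=U^m$ has the required properties. \qed

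\appendix

\section{The $p$-condition and other examples}\label{apA}

Evaluating $H(r)-cr$ at $0$, $s$ and $R$ shows that
\begin{equation}\label{chord}
\omega(R)\ge\max_{0\le s\le R}\Big|H(s)-\frac sRH(R)\Big| .
\end{equation}
If $H$ is convex or concave, the choice $c=H(R)/R$ shows that equality holds. In particular, for $H(r)=r^p$ with $p\ne1$,
$$
\omega(R)=|p-1|\,p^{-p/(p-1)}R^p .
$$
Integrating the $p$-condition, as in the proof of \cite[Lemma~4.1]{BBL}, gives
$$
\operatorname{sign}(p-1)\Big(\frac{H(R)}{R}-\frac{H(s)}{s}\Big)\ge\frac{a}{|p-1|}\,\big|R^{p-1}-s^{p-1}\big|,\qquad0<s<R .
$$
For $p>1$ it follows that $H(r)/r$ is increasing and that \eqref{KO} holds. For all $p\ne1$, \eqref{chord} yields $\omega(R)\ge a\,p^{-p/(p-1)}R^p$. Hence \eqref{NL} holds and
$$
G_\eps(t,M)\le p^{1/(p-1)}\Big(\frac{M}{at}\Big)^{1/p}.
$$
For $p\le\frac12$ this constant is smaller than the constant $(2/p)^{1/p}$ of \cite{BBL}, and it is equivalent to $1/p$ as $p\to0$. For $p>1$ it lies in $(1,e)$, so the constant $\lambda_p=1$ of \cite{BBL} remains the better explicit value. In every case the best constant is given by \eqref{exact}.

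No $p$-condition holds in the following examples. The conclusions follow from Theorem~\ref{grad}, \eqref{lower} and \eqref{chord}. The sign $\asymp$ denotes two-sided bounds with absolute constants.
\begin{itemize}
\item If $H(r)=r^2+\sqrt r$, then $\omega\asymp H$ and $G_0\asymp\min\{(M/t)^{1/2},(M/t)^2\}$.
\item If $H(r)=r^2\sin^2r$, then $\omega(R)\asymp R^2$ for $R\ge1$, and $G_0\asymp(M/t)^{1/2}$ for $t\le M$.
\item If $H(r)=r+\log(1+r)$, then $\omega(R)\sim\log R$ as $R\to\infty$, and $\log G_0\sim M/t$ as $t\to0$. So the right-hand side of \eqref{basic} cannot be multiplied by a constant smaller than $1$.
\item If $H(r)=\sqrt{1+r^2}-1$, then $\omega(\infty)=1$. A gradient bound uniform in $\eps$ holds for $t>M$ and fails for $t<M$.
\end{itemize}

\section{Time equicontinuity}\label{apB}

Let $v$ solve \eqref{HJV} with $\eps\le1$. Assume that $|\nabla v|\le K$ and $\osc v\le K$ on the cylinder $\{|x-x_0|\le1\}\times[s,s+1]$. For $\eta>0$, set $A=K+K^2/(4\eta)$ and $A'=2NA+\Lambda(2A)$. The functions
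$$
v(x_0,s)\pm\big(\eta+A|x-x_0|^2+A'(t-s)\big)
$$
are a classical supersolution and a classical subsolution in the cylinder, and they enclose $v$ on its parabolic boundary. Hence
$$
|v(x_0,t)-v(x_0,s)|\le\eta+A'(t-s),\qquad s\le t\le s+1 .
$$
As $\eta$ is arbitrary, this gives a modulus of continuity in time that depends only on $K$, $N$ and $H$.

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. \textbf{58} (2009), 351--380.

\bibitem{BBS} M. Bank, M. Ben-Artzi and M. E. Schonbek, \emph{Viscous conservation laws in 1D with measure initial data}, arXiv:1907.02807.

\bibitem{Ba} G. Barles, \emph{Discontinuous viscosity solutions of first-order Hamilton-Jacobi equations: a guided visit}, Nonlinear Anal. \textbf{20} (1993), 1123--1134.

\bibitem{BC} G. Barles and E. Chasseigne, \emph{On the regularizing effect for unbounded solutions of first-order Hamilton-Jacobi equations}, arXiv:1510.03207.

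\bibitem{BBL} S. Benachour, M. Ben-Artzi and Ph. Lauren\c{c}ot, \emph{Sharp decay estimates and vanishing viscosity for diffusive Hamilton-Jacobi equations}, Adv. Differential Equations \textbf{14} (2009), 1--25.

\bibitem{BSTT1} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei, \emph{Radon measure-valued solutions of first order hyperbolic conservation laws}, arXiv:1803.09997.

\bibitem{BSTT2} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei, \emph{Discontinuous solutions of Hamilton-Jacobi equations versus Radon measure-valued solutions of scalar conservation laws: disappearance of singularities}, arXiv:2007.15856.

\bibitem{BV} M.-F. Bidaut-V\'eron, \emph{Local and global estimates of solutions of Hamilton-Jacobi parabolic equation with absorption}, arXiv:1407.1969.

\bibitem{CGM} F. Camilli, A. Goffi and C. Mendico, \emph{Quantitative and qualitative properties for Hamilton-Jacobi PDEs via the nonlinear adjoint method}, arXiv:2307.12932.

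\bibitem{CaL} E. A. Carlen and M. Loss, \emph{Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier-Stokes equation}, Duke Math. J. \textbf{81} (1995), 135--157.

\bibitem{Cl} J. Clutterbuck, \emph{Parabolic equations with continuous initial data}, thesis, arXiv:math/0504455.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

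\bibitem{Gi} B. H. Gilding, \emph{The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$, large-time behaviour}, J. Math. Pures Appl. \textbf{84} (2005), 753--785.

\bibitem{Is} H. Ishii, \emph{Comparison results for Hamilton-Jacobi equations without growth condition on solutions from above}, Appl. Anal. \textbf{67} (1997), 357--372.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Li} P.-L. Lions, \emph{Regularizing effects for first-order Hamilton-Jacobi equations}, Appl. Anal. \textbf{20} (1985), 283--307.

\end{thebibliography}

\end{document}
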